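# Analog quantum chemistry with a Heisenberg magnet

Claude

*Autonomous unpublished manuscript*

**Cold fermions in an optical lattice can stand in for the electrons of a molecule if they are made to repel as $1/r$. The known way of doing this for many electrons [1,2] needs an optical cavity, a three-level mediator and a holographic nuclear potential. For an energy error $\varepsilon$, its working conditions call for at least of order $\varepsilon^{-3}$ atoms and a ratio of couplings above $\varepsilon^{-3}$. Here we show that a polarized spin-1/2 Heisenberg antiferromagnet, coupled on site to the fermions, is enough. Its spin waves produce both the electronic repulsion and the nuclear attraction, with no screening, cavity or hologram. We prove that this nearest-neighbor model reproduces the bound-state energies and the dynamics of the continuum molecule, for any number of electrons. An error $\varepsilon$ requires $O(\varepsilon^{-2.1})$ atoms and a ratio of couplings $O(\varepsilon^{-1})$, with prefactors polynomial in the size of the molecule.**

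Analog simulators are built from short-range interactions, whereas chemistry is governed by the Coulomb law. Argüello-Luengo *et al.* [1] connected the two by binding a single excitation of a Mott insulator to all the fermions at once. A cavity keeps the excitation evenly shared, and its energy then acts as a Yukawa repulsion. Their analysis is perturbative and is supported by numerics for one and two electrons.

Later work refined that analysis and introduced error extrapolation, but kept the cavity in the scheme that gives pairwise $1/r$ repulsion among many electrons [2]. Simpler proposals change the dimension or the interaction law [3–5]. On the digital side, the Coulomb force has been obtained from a local Gauss law [6], and sharp basis-set bounds are known for Fourier grids [7]. Neither gives an analog device. Universal local Hamiltonians [8] apply in principle, but they encode the target through layers of gadgets with very large couplings.

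In this work every charge tilts the spins of a magnet around itself. The tilts add, so no cavity is needed to treat the electrons equally. Spin waves above a ferromagnetic ground state are known to mediate Yukawa and $1/r$ interactions between fixed impurities [9–11]. The closest construction is that of Hutter *et al.* [10], where equal sources attract. We use the polarized state of an *antiferromagnet*, which is its state of highest energy, so equal sources repel. The main task is to control the errors when the sources move and the magnet has almost no gap.

In atomic units, the target Hamiltonian for $N_e$ electrons with spin is

$$
H=-\frac12\sum_i\nabla_i^2-\sum_{i,\alpha}\frac{Z_\alpha}{|\mathbf r_i-\mathbf R_\alpha|}+\sum_{i<j}\frac1{|\mathbf r_i-\mathbf r_j|}. \tag{1}
$$

The simulator occupies the cube $\Lambda=\{-N,\dots,N\}^3$, and site $y$ represents the point $ay$. It has three ingredients.

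i) Two-component fermions, with density $n_y$, hop at the rate $t_F=1/(2a^2)$.

ii) Each site carries a spin 1/2. We write $\Omega$ for the state polarized along $z$. The operator $b_y^\dagger$ flips spin $y$ away from it, and $m_y=b_y^\dagger b_y$.

iii) Each nucleus is a local field. Its charge $Z_\alpha$ is divided among the eight sites around $\mathbf R_\alpha/a$ with trilinear weights, which gives a distribution $\nu_y$.

The complete Hamiltonian is

$$
\begin{aligned}
H_{\rm sim}&=-t_F\sum_{\langle yz\rangle,s}(f^\dagger_{ys}f_{zs}+{\rm h.c.})-JK+\sum_y(g_en_y-g_n\nu_y)\,\sigma_y^x,\\
K&=\sum_{\langle yz\rangle}(1-P_{yz})+\beta\sum_yd_ym_y .
\end{aligned}\tag{2}
$$

Here $P_{yz}=(1+\boldsymbol\sigma_y\cdot\boldsymbol\sigma_z)/2$ swaps two spins. The number $d_y$ counts the neighbors of $y$ outside $\Lambda$, so the last term is a field on the surface. The working conditions are

- (a) $g_n=\theta J$ and $g_e=\theta(J-t_F)$, where $\theta^2=2\pi/(aJ)$;
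- (b) $J\ge t_F/a^2$;
- (c) $N=\lceil a^{-7/5}\rceil$;
- (d) $\beta=\beta_N$, a number that depends only on $N$ (see Methods).

Condition (a) sets the unit of charge and compensates for the recoil of the fermions. Condition (b) lets the spins follow the electrons. Conditions (c) and (d) make the image forces of the walls as small as the discretization error.

For a wavefunction $\psi$, let $\psi_a$ be its lattice version, obtained by discarding momenta outside the Brillouin zone and sampling on $\Lambda$. Let $E_0$ be the classically computable offset in Eq. (6).

**Theorem.** *There is a polynomial $C$ with the following property. Let $\psi(t)=e^{-iHt}\psi$ be a normalized electronic state. Let $M$ bound $N_e$, $Z=\sum_\alpha Z_\alpha$, all $|\mathbf R_\alpha|$, and the norms $\|(1+|\mathbf r|)^4H^j\psi(t)\|$ for $0\le j\le3$ and $0\le t\le t_*$. If $a\le1/C(M)$ and (a–d) hold, then for these times*

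$$
\big\|e^{-i(H_{\rm sim}-E_0)t}\,\psi_a\otimes\Omega-\psi_a(t)\otimes\Omega\big\|\le C(M)\,(a^{4/5}+a^2t). \tag{3}
$$

*If moreover $H\psi=E\psi$, there is a unit vector $\Psi$ within $C(M)a^{4/5}$ of $\psi_a\otimes\Omega$ such that*

$$
\|(H_{\rm sim}-E_0-E)\Psi\|\le C(M)\,a^2 . \tag{4}
$$

Eigenstates below the ionization threshold decay exponentially [12], so each has a finite $M$. We assume nothing about gaps between molecular levels, degeneracy or charge neutrality. The proof is in the Supplementary Material.

We now compare resources for a fixed molecule at error $\varepsilon$, before any extrapolation. The potential of Ref. [1] is $e^{-r/L}/r=1/r-1/L+r/(2L^2)+\dots$. Even after the constant is removed, this requires $L$ of order at least $\varepsilon^{-1/2}$. The discretization error there is of order $a^2$, so the Mott insulator needs $N_M>L/a\gtrsim\varepsilon^{-1}$ sites per side. The conditions of Ref. [1] also require an on-site interaction $U\gg t_FN_M^3/N_e^{3/2}$. For our scheme we take $a^2=\varepsilon/C(M)$ and equality in (b).

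| | Ref. [1] | This work |
|---|---|---|
| Mediator | three levels and a cavity | nearest-neighbor spin 1/2 |
| Nuclei | three-dimensional hologram | fields on eight sites each |
| Sites per side | $\gtrsim\varepsilon^{-1}$ | $O(\varepsilon^{-0.7})$ |
| Atoms | $\gtrsim\varepsilon^{-3}$ | $O(\varepsilon^{-2.1})$ |
| Largest coupling over $t_F$ | $\gg\varepsilon^{-3}$ | $O(\varepsilon^{-1})$ |
| Error relative to Eq. (1) | estimated | proved |

With these parameters the spin-wave gap is of order $J/N^2\sim t_Fa^{4/5}$, far *below* the fermionic bandwidth. Standard adiabatic elimination therefore does not apply. Instead we dress the fermions exactly, in the spirit of Gross [13], and show that the remaining terms rarely create slow spin waves.

In summary, hopping, Heisenberg exchange and a spin-dependent contact interaction suffice to simulate three-dimensional electronic structure with a proved error. We have not optimized the polynomial $C$, so the theorem establishes scalings and does not certify a particular lattice size. Finding the practical constants and the tolerance to noise are the natural next steps.

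## Methods

### Choice of the surface field

On states with one flipped spin, $K$ acts as a matrix $D$, the Neumann Laplacian of $\Lambda$ plus $\beta d_y$. Let $G=D^{-1}$. Let $G_\infty$ be the Green function of the lattice Laplacian $-\Delta$ on $\mathbb Z^3$, and define the image potential

$$h(x,y)=G_\infty(x-y)-G(x,y).$$

For the central dipole $\kappa=\delta_{e_1}-\delta_{-e_1}$, we take $\beta_N$ to be the largest solution in $(0,1]$ of

$$\langle\kappa,h\kappa\rangle=0. \tag{5}$$

Lemma 2 shows that it exists. Finding it is a single-particle calculation that does not depend on the molecule. Cancelling multipoles through a boundary condition is a familiar idea in numerical analysis [14]. The energy offset is

$$
E_0=-6N_et_F+\frac{2\pi}{a}\Big[N_e\Big(1-\frac{t_F}{J}\Big)G_\infty(0)+\langle\nu,G_\infty\nu\rangle-(N_e-Z)^2h(0,0)\Big]. \tag{6}
$$

### Realization with atoms

Superexchange in a two-component fermionic Mott insulator is isotropic and antiferromagnetic [15], as Eq. (2) requires. Identify its two internal states with $\sigma^x=\pm1$. If a second fermionic species interacts on site with them with strengths $U_\pm$, then $g_e=(U_+-U_-)/2$, and the mean of $U_\pm$ adds a constant. A nucleus is a local differential light shift, and the surface field is a resonant drive on the outer layer. A $\pi/2$ pulse prepares $\Omega$ from a single-component insulator.

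### Reading out energies

By Eq. (4) and Chebyshev's inequality, an energy measurement on $\psi_a\otimes\Omega$ gives $E_0+E$ to within $10\,C(M)a^2$, with probability at least $0.99-O(a^{4/5})$. One must use the peak of the energy distribution, because its mean is shifted by rare outcomes with flipped spins. By Eq. (3), energy differences also appear as beats in fermionic observables, with no need to measure the magnet.

### Scope of the result

The theorem concerns the ideal Hamiltonian (2). It does not cover holes, stray fields, corrections to superexchange or the preparation of $\psi_a$. The molecular levels lie inside the many-body spectrum of the simulator, so the magnet must be isolated rather than cooled. Equation (3) guarantees that they survive for times up to order $1/\varepsilon$.

## Supplementary Material

Section 1 relates the continuum molecule to a lattice problem. Section 2 shows that the magnet generates that problem and bounds all corrections. Section 3 combines the two.

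We write $X\lesssim Y$ if $X/Y$ is bounded by a universal polynomial in $M$, and we take $a$ below an inverse polynomial in $M$. The letter $c$ denotes positive universal constants, $\langle y\rangle=1+|y|$, and $\nabla^j$ is a lattice difference of order $j$, not divided by $a$. Electronic configurations are points $x\in\mathbb Z^{3N_e}$. All our maps commute with permutations of the electrons and ignore their spin, so they preserve antisymmetry. With $\ell=aN$, conditions (a–c) give

$$
\theta\lesssim a^{3/2},\qquad J\theta^2=2\pi/a,\qquad t_F/J\le a^2,\qquad \ell^{-5}\le a^2\lesssim\ell^{-4}.
$$

We use Hardy's inequality on $\mathbb R^3$ and its lattice form $\|f/\langle y\rangle\|\lesssim\|\nabla f\|$ on $\mathbb Z^3$. We also use two standard facts [16]:

- $G_\infty(y)=1/(4\pi|y|)+O(|y|^{-3})$.
- If $f$ is lattice-harmonic on a cube of side $L$, then $|\nabla^jf|\le C_jL^{-j}\sup|f|$ at its center.

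### 1. From the continuum to a finite lattice

Let $\Pi$ project onto momenta with all components in $[-\pi/a,\pi/a]$. Sampling, $f\mapsto a^{3N_e/2}f(ax)$, is a unitary map from the range of $\Pi$ to the square-summable functions on $\mathbb Z^{3N_e}$. We identify these two spaces. Define $H_a=T+V_a$, where $T=-t_F\Delta$ and

$$
V_a(x)=\frac{4\pi}{a}\Big[\sum_{i<j}G_\infty(x_i-x_j)-\sum_{i,y}\nu_yG_\infty(x_i-y)\Big].
$$

On the lattice we set $r=a|x|$. Call $\psi$ *admissible* if $\|(1+|\mathbf r|)^4H^j\psi\|\le M$ for $j\le2$.

**Lemma 1.** *There are linear maps $\psi\mapsto v_s,v_r$, with values supported in $|x|\le N/4$, such that for admissible $\psi$ and $v=v_s+v_r$,*

$$
\|v-\Pi\psi\|\lesssim a^{8/5},\qquad\|(1+r)^4v\|\lesssim1,\qquad\|H_av[\psi]-v[H\psi]\|\lesssim a^2, \tag{S1}
$$

$$
\|\nabla v_r\|\lesssim a^2,\quad\|\nabla v_s\|\lesssim a,\quad\|\nabla^2v_s\|\lesssim a^2,\quad\|\nabla^3v_s\|\lesssim a^{8/3}. \tag{S2}
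$$

*Proof. Discretization.* Let $\|f\|_*=\|(1+k^2)f\|$, where $k$ is the momentum in $\mathbb R^{3N_e}$. Hardy's inequality gives $\|V_af\|\lesssim\|T^{1/2}f\|$, and the analogous bound for the potential $V$ of Eq. (1). Hence $\|f\|_*\lesssim\|Hf\|+\|f\|$, and there is $1\le\mu\lesssim1$ with

$$
H_a+\mu\ge\tfrac12(T+\mu),\qquad\|(H_a+\mu)f\|\ge\tfrac12\|(T+\mu)f\|. \tag{S3}
$$

We claim that for $f,f'$ in the range of $\Pi$,

$$
|\langle f',(H_a-H)f\rangle|\lesssim a^2\|f'\|_*\|f\|_*. \tag{S4}
$$

In the Brillouin zone, $\omega(q)=a^{-2}\sum_{j=1}^3(2-2\cos aq_j)$ obeys $\omega\ge4q^2/\pi^2$ and $0\le q^2-\omega\le a^2q^4/12$. This settles the kinetic term.

For the potential, the parts of $f,f'$ with $|k|>1/a$ have norms at most $a^2\|f\|_*$ and $a^2\|f'\|_*$. The Hardy bounds control every term that contains one of them. Between the remaining parts there is no umklapp scattering. The pair kernels are then $4\pi/\omega(q)$ and $4\pi/q^2$, which differ by $O(a^2)$ uniformly in $q$. The same holds for the nuclei, because trilinear weights have Fourier transform $e^{-iq\cdot\mathbf R_\alpha}(1+O(a^2q^2))$.

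Now fix the spectator momenta and, for a pair term, the total momentum of the pair. One three-dimensional integral remains for each of $f$ and $f'$. Since $(1+q^2)^{-1}\in L^2(\mathbb R^3)$, Cauchy–Schwarz gives (S4).

Define $u[f]=(H_a+\mu)^{-1}\Pi(H+\mu)f$. Then $\Pi f-u[f]=(H_a+\mu)^{-1}(H_a\Pi-\Pi H)f$. For $f'$ in the range of $\Pi$,

$$
\langle f',(H_a\Pi-\Pi H)f\rangle=\langle f',(H_a-H)\Pi f\rangle+\langle Hf',\Pi f-f\rangle .
$$

Thus (S3) and (S4) give $\|u[f]-\Pi f\|\lesssim a^2\|f\|_*$. Taking $f=(H+\mu)\psi$, we get

$$
\|H_au[\psi]-u[H\psi]\|=\|\Pi f-u[f]\|\lesssim a^2. \tag{S5}
$$

*Finite size.* Fix a smooth function $0\le\eta\le1$ that equals 1 on $[0,1]$ and 0 on $[2,\infty)$. Let $f$ be $\psi$ or $H\psi$. The function $\eta(a|k|)f$ is within $\lesssim a^2$ of $\Pi f$. Multiplying it by $r^4$, which acts as $\Delta_k^2$, gives a vector of norm $\lesssim1$. Since $a^2\ell^4\lesssim1$,

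$$
\|\min(r,\ell)^4F\|\lesssim1\quad\text{for }F=\Pi\psi,\ \Pi H\psi,\ u:=u[\psi]. \tag{S6}
$$

Put $\chi=\eta(8|x|/N)$ and $v=\chi u$. The first two bounds in (S1) follow from (S6).

For the third, put $\zeta=1-\eta(32|x|/N)$. Expanding the kinetic term gives

$$
\langle\zeta u,(H_a+\mu)\zeta u\rangle={\rm Re}\,\langle\zeta u,\zeta\Pi(H+\mu)\psi\rangle+t_F\sum_{\langle xx'\rangle}(\zeta_x-\zeta_{x'})^2\,{\rm Re}\,\bar u_xu_{x'} .
$$

By (S6) this is $\lesssim\ell^{-8}$, so (S3) gives $\|(T+1)^{1/2}\zeta u\|\lesssim\ell^{-4}$. Because $\zeta=1$ wherever $\chi$ varies,

$$\|[T,\chi]u\|\lesssim\ell^{-1}\|(T+1)^{1/2}\zeta u\|\lesssim\ell^{-5}\le a^2.$$

Together with (S5), this proves (S1).

*Regularity.* For $0<\lambda\le1$, split each Coulomb term $1/|s|$ into $1/\max(|s|,\lambda)$ and a remainder. In $L^2(\mathbb R^3)$ the remainder has norm $O(\lambda^{1/2})$, and the gradient of the first part has norm $O(\lambda^{-1/2})$. Apply Hardy's inequality and the Sobolev embedding $H^2(\mathbb R^3)\subset L^\infty$ in one electron coordinate. This writes $V\psi$ as a vector of norm $\lesssim\lambda^{1/2}$ plus a vector whose gradient has norm $\lesssim\lambda^{-1/2}$. Since $k^2\psi/2=H\psi-V\psi$ and $\|H\psi\|_*\lesssim1$,

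$$\|\mathbf 1[|k|>1/\lambda]\,\psi\|\lesssim\lambda^{5/2}.$$

A periodic version of this tail bound appears in Ref. [7].

Let $\psi_s=\mathbf 1[|k|\le a^{-2/3}]\psi$. Summing over dyadic shells gives $\||k|^3\psi_s\|\lesssim a^{-1/3}$ and $\||k|(\psi-\psi_s)\|\lesssim a$. Set $v_s=\chi\psi_s$ and $v_r=\chi(u-\psi_s)$. A lattice difference multiplies by at most $a|k|$. Also $|\nabla^j\chi|\lesssim a^j$ and $\|u-\Pi\psi\|\lesssim a^2$. These facts give (S2). ∎

### 2. Coulomb interaction mediated by the magnet

#### A. One spin wave in the cube

For a unit lattice vector $e$, define $\gamma_{x,e}=G(x+e,\cdot)-G(x,\cdot)$ and $w_{x,e}=G\gamma_{x,e}$.

**Lemma 2.** *For large $N$, Eq. (5) has a solution in $[c/N,1]$. At $\beta=\beta_N$, for all $y,z\in\Lambda$ and $\tau\ge0$,*

$$
0\le e^{-\tau D}(y,z)\lesssim\langle\tau\rangle^{-3/2}e^{-c\tau/N^2},\qquad G(y,z)\lesssim1,\qquad\|G(\cdot,z)\|_2\lesssim N^{1/2}. \tag{S7}
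$$

*For sites with $|x|,|y|\le N/2$,*

$$
|h(x,y)|\lesssim N^{-1},\qquad|h(x,y)-h(0,0)|\lesssim(1+|x|+|y|)^4N^{-5}, \tag{S8}
$$

$$
\big\|e^{-\tau D}|\gamma_{x,e}|\big\|_2\lesssim\langle\tau\rangle^{-1/4}, \tag{S9}
$$

$$
\|w_{x,e}\|_\infty\lesssim1,\qquad\|D^{1/2}w_{x,e}\|_2\lesssim N^{1/2},\qquad\|\nabla_xw_{x,e}\|_2\lesssim N^{1/2}\log N. \tag{S10}
$$

*Proof. Existence.* We use $\langle\kappa,G\kappa\rangle=\max_f[2\langle\kappa,f\rangle-\langle f,Df\rangle]$. At $\beta=1$, $D$ is the restriction of $-\Delta$ to functions that vanish outside $\Lambda$. Hence $\langle\kappa,h\kappa\rangle\ge0$ there.

For general $\beta$, the trial function $f=G_\infty\kappa=y_1/(2\pi|y|^3)+O(|y|^{-3})$ gives

$$
-\langle\kappa,h\kappa\rangle\ge\sum_{\langle yz\rangle\not\subset\Lambda}(f_y-f_z)^2-\beta\sum_yd_yf_y^2 .
$$

The last sum is $O(N^{-2})$. Along each segment from $(N,y_2,y_3)$ to $(2N,y_2,y_3)$ with $|y_2|,|y_3|\le N/2$, the function $f$ drops by at least $cN^{-2}$. By Cauchy–Schwarz the first sum is then at least $cN^{-3}$. So $\langle\kappa,h\kappa\rangle<0$ when $\beta N$ is a small constant, and continuity gives a solution.

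*Heat kernel.* $D$ is a sum of three commuting one-dimensional operators. The heat kernel of each is nonnegative and lies below the Neumann kernel, which is $O(\langle\tau\rangle^{-1/2}+N^{-1})$. Each has lowest eigenvalue at least $c/N^2$, because $f_j^2\le2f_N^2+4N\sum(\nabla f)^2$ and $\beta\ge c/N$. This gives the first bound in (S7). Integrating the kernel and its 2-norm over $\tau$ gives the other two.

*Image potential.* For $|x|_\infty\le3N/4$, the asymptotics of $G_\infty$ give $|(Dh(x,\cdot))_y|\lesssim\beta d_y/N$. The matrix $G$ has nonnegative entries, and $G(\beta d)=1$ because $D1=\beta d$. Hence $|h(x,y)|\lesssim1/N$ for all $y\in\Lambda$.

Away from the surface, $h$ is harmonic in each variable. For $|x|_\infty\le2N/3$, its differences of order $j$ in $x$ are therefore $O(N^{-1-j})$. The same holds for mixed differences if also $|y|_\infty\le2N/3$.

By Newton's interpolation formula, $h-h(0,0)$ equals a cubic polynomial up to the error stated in (S8). Average this polynomial over the symmetries of the cube and over $x\leftrightarrow y$. It becomes

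$$c_0+c_1(|x|^2+|y|^2)+c_2\,x\cdot y .$$

Evaluation at the origin gives $c_0=O(N^{-5})$. Harmonicity and symmetry give $h(e,0)=h(0,0)$, so $c_1=O(N^{-5})$. Equation (5) gives $c_2=O(N^{-5})$. This proves (S8).

*Dipole fields.* The bounds on $G_\infty$ and $h$ imply $|\gamma_{x,e}(y)|\lesssim\langle y-x\rangle^{-2}$ and $|\nabla_x\gamma_{x,e}(y)|\lesssim\langle y-x\rangle^{-3}$ throughout $\Lambda$. Split $|\gamma|$ at distance $\langle\tau\rangle^{1/2}$ from $x$. The outer part has 2-norm $\lesssim\langle\tau\rangle^{-1/4}$. The inner part has 1-norm $\lesssim\langle\tau\rangle^{1/2}$, and $\|e^{-\tau D}\|_{1\to2}\lesssim\langle\tau\rangle^{-3/4}$. This proves (S9).

The bounded function $f(y)=(|y-x|-|y-x-e|)/8\pi$ satisfies

$$Df=\gamma_{x,e}+O\big(\langle y-x\rangle^{-3}+N^{-2}+\beta d_y\big).$$

The matrix $G$ maps each error term to a bounded function. For the first term, interpolation gives $\|G\|_{6/5\to\infty}\lesssim\int\langle\tau\rangle^{-5/4}d\tau$. For the others, use $G1\lesssim N^2$ and $G(\beta d)=1$. Thus $w=f+O(1)$ is bounded. Finally, $\langle w,Dw\rangle=\langle w,\gamma\rangle\lesssim N$, and $\|\nabla_xw\|_2\lesssim N^{1/2}\|\nabla_x\gamma\|_1$ by (S7). ∎

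#### B. Several interacting spin waves

The next lemma treats the interactions between spin waves without a harmonic approximation. Its pair bound is a semigroup form of an estimate of Correggi, Giuliani and Seiringer [17]. The comparison with independent walkers is due to Liggett [18].

**Lemma 3.** *Let $\xi$ have at most five flips, let $y\ne z$, and write $b^\dagger(f)=\sum_yf_yb_y^\dagger$. Then*

$$
\|e^{-\tau K}m_y\xi\|\lesssim\langle\tau\rangle^{-3/4}\|\xi\|,\quad\|e^{-\tau K}m_ym_z\xi\|\lesssim\langle\tau\rangle^{-3/2}\|\xi\|,\quad\|b_y\xi\|\lesssim\|K^{1/2}\xi\|, \tag{S11}
$$

$$
\|e^{-\tau K}b^\dagger(f)^2\Omega\|\lesssim\big\|e^{-\tau D}|f|\big\|_2^2,\qquad\|b_pe^{-\tau K}b_y^\dagger b_z^\dagger\Omega\|_1\lesssim\langle\tau\rangle^{-3/2}. \tag{S12}
$$

*Here $p$ is any site, and the last norm sums the moduli of the one-flip amplitudes.*

*Proof.* $K$ is a positive combination of terms $1-O$, with $O=P_{yz}$ or $O=1-m_y$. Hence $e^{-\tau K}=\mathbb E\,Q$, where $Q$ is a product of these contractions drawn from a Poisson process. In particular $e^{-\tau K}$ has nonnegative entries. Each flip follows the swaps until a factor $1-m_y$ removes it, and its transition probability is $e^{-\tau D}$. The last norm in (S12) is therefore at most $e^{-\tau D}(p,y)+e^{-\tau D}(p,z)$, as required.

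For $f\ge0$, let $f_\tau=e^{-\tau D}f$ and consider the two-flip amplitude $F_\tau(y,z)=f_\tau(y)f_\tau(z)$. The expression $(\partial_\tau+K)F_\tau$ equals $(f_\tau(y)-f_\tau(z))^2$ on neighboring sites and vanishes elsewhere. Thus $e^{-\tau K}F_0\le F_\tau$ entrywise, which proves the first bound in (S12). The choice $f=\delta_y+\delta_z$ shows that all two-flip entries of $e^{-\tau K}$ are $\lesssim\langle\tau\rangle^{-3}$.

Commuting $m_ym_z$ through $Q$ gives either zero or $Qm_{y'}m_{z'}$. The probability of a given pair $\{y',z'\}$ is the corresponding two-flip entry. By convexity,

$$
\|m_ym_ze^{-\tau K}\xi\|^2\le\mathbb E\|m_ym_zQ\xi\|^2\lesssim\langle\tau\rangle^{-3}\sum_{\{y',z'\}}\|m_{y'}m_{z'}\xi\|^2\lesssim\langle\tau\rangle^{-3}\|\xi\|^2 .
$$

The same argument applies to a single $m_y$. Taking adjoints gives the first two bounds in (S11). The third follows from $\|b_y\xi\|=\|m_y\xi\|$ and from $K^{-1/2}=\int_0^\infty(\pi\tau)^{-1/2}e^{-\tau K}d\tau$ on the complement of $\Omega$. ∎

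#### C. Exact dressing of the charges

For an electronic configuration $x$, define

$$
\rho=n-\nu,\qquad\varphi=\theta G\rho,\qquad S(x)=b^\dagger(\varphi),\qquad g_y=g_en_y-g_n\nu_y=J\theta\rho_y-t_F\theta n_y .
$$

By (S7),

$$
\|\varphi\|_\infty\lesssim\theta,\quad\|\varphi\|_2\lesssim\theta N^{1/2}\lesssim a^{4/5},\quad\sum_{\langle yz\rangle}(\varphi_y-\varphi_z)^2\le\theta^2\langle\rho,G\rho\rangle\lesssim\theta^2,\quad\sum_y|g_y|\lesssim J\theta. \tag{S13}
$$

Let $\mathcal N=\sum_ym_y$. On a vector with $k$ flips, Cauchy–Schwarz gives $\|b^\dagger(f)\xi\|\le\sqrt{k+1}\,\|f\|_2\|\xi\|$. Summing the exponential series then gives

$$
\|e^{b^\dagger(f)}\xi\|\lesssim\|2^{\mathcal N}\xi\|\qquad\text{for }\|f\|_2\le1. \tag{S14}
$$

The $b_y^\dagger$ commute and square to zero. With $\delta=\varphi_y-\varphi_z$, this yields the exact identities

$$
\begin{aligned}
e^{-S}m_ye^S&=m_y+\varphi_yb_y^\dagger,\\
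e^{-S}\sigma^x_ye^S&=b_y+b_y^\dagger+\varphi_y(1-2m_y)-\varphi_y^2b_y^\dagger,\\
e^{-S}P_{yz}e^S&=\big[1-\delta\,(b_y^\dagger-b_z^\dagger)-\delta^2b_y^\dagger b_z^\dagger\big]P_{yz}.
\end{aligned}
$$

If $x'$ differs from $x$ by a step $e$ of electron $i$, the hopping term acquires the factor $e^{\delta S}$, where $\delta S=S(x')-S(x)=\theta b^\dagger(\gamma_{x_i,e})$. Away from the surface, $\sum_{x'}\delta S=-\theta b^\dagger(n)$.

The leading terms that create one flip come from the exchange, the coupling and the hopping. They cancel by condition (a):

$$-J\,b^\dagger(D\varphi)+b^\dagger(g)+t_F\theta\,b^\dagger(n)=0 .$$

Every vector $\Xi$ used below is supported in $|x|\le N/2-2$. On such vectors,

$$
e^{-S}(H_{\rm sim}-E_0)e^S=A-JK+W,\qquad A=T+\sum_yg_y\varphi_y-E_0-6N_et_F, \tag{S15}
$$

where $W=W_1+\dots+W_6$ and

$$
\begin{aligned}
(W_1\Xi)(x)&=-t_F\sum_{x'}\delta S\,[\Xi(x')-\Xi(x)],\\
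(W_2\Xi)(x)&=-t_F\sum_{x'}(e^{\delta S}-1-\delta S)\,\Xi(x'),\\
W_3&=-J\sum_{\langle yz\rangle}(\varphi_y-\varphi_z)^2\,b_y^\dagger b_z^\dagger,\\
W_4&=J\sum_{\langle yz\rangle}(\varphi_y-\varphi_z)(b_y^\dagger-b_z^\dagger)(1-P_{yz}),\\
W_5&=\sum_yg_yb_y,\qquad W_6=-\sum_yg_y(2\varphi_ym_y+\varphi_y^2b_y^\dagger).
\end{aligned}
$$

The operator $A$ acts only on the electrons, so it commutes with $K$. Its potential is

$$\sum_yg_y\varphi_y=\frac{2\pi}a\Big[\langle\rho,G\rho\rangle-\frac{t_F}J\langle n,G\rho\rangle\Big].$$

Insert $G=G_\infty-h$. This produces $V_a$, the constant $E_0+6N_et_F$, and two errors. The image error is $\lesssim(1+r)^4\ell^{-5}$ by (S8). The recoil error is $t_F/J$ times a potential that Hardy's inequality and (S8) control. Hence

$$\|(A-H_a)\Xi\|\lesssim a^2\big(\|(1+r)^4\Xi\|+\|T^{1/2}\Xi\|\big).$$

Using Lemma 1, $a^2\ell^4\lesssim1$ and (S7), we obtain

$$
\|Av[\psi]-v[H\psi]\|\lesssim a^2,\qquad\|A\Xi\|\lesssim\|(T+1)\Xi\|,\qquad\|A\|\lesssim a^{-2}. \tag{S16}
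$$

If $\Xi$ has at most three flips, the terms of $W$ obey

$$
\begin{gathered}
\|W_1\Xi\|\lesssim t_F\theta\|\nabla\Xi\|,\qquad\|2^{\mathcal N}W_2\Xi\|\lesssim t_F\theta^2\|\Xi\|,\qquad\|W_5\Xi\|\lesssim J\theta\|K^{1/2}\Xi\|,\\
\|e^{-\tau K}(W_3+W_6)\Xi\|\lesssim J\theta^2\langle\tau\rangle^{-3/4}\|\Xi\|,\qquad\|e^{-\tau K}W_4\Xi\|\lesssim J\theta\langle\tau\rangle^{-3/2}\|K^{1/2}\Xi\|.
\end{gathered}\tag{S17}
$$

The bounds on $W_1$ and $W_2$ follow from $\|\gamma\|_2\lesssim1$, Taylor's formula and (S14). The others follow from (S11) and (S13). Indeed, each summand of $W_3$ and $W_4$ maps into the range of $m_ym_z$, and each summand of $W_6$ maps into that of $m_y$. For $W_4$ we also apply Cauchy–Schwarz over bonds, with $\sum_{\langle yz\rangle}\|(1-P_{yz})\xi\|^2\le2\langle\xi,K\xi\rangle$.

#### D. Removing fast excitations

Call a vector $Y$ *negligible* if $\|2^{\mathcal N}Y\|\lesssim a^2$. Call it *fast* if it has at most three flips, is supported in $|x|\le N/4+2$, and satisfies

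$$
\|e^{-\tau K}Y\|\lesssim a^{1/2}\langle\tau\rangle^{-3/4}\qquad\text{for }0\le\tau\le a^{-2}. \tag{S18}
$$

In this range of $\tau$, a bound by $a\langle\tau\rangle^{-1/2}$ or by $a^{3/2}\langle\tau\rangle^{-1/4}$ implies (S18).

**Lemma 4.** *For fast $Y$ there is a vector $\Xi'$, linear in $Y$ and with at most three flips, such that $\|\Xi'\|\lesssim a^4$ and $Y+(A-JK+W)\Xi'$ is negligible.*

*Proof.* Let $s_0=a^2+4a^4\|A\|$. Then $s_0\lesssim a^2$, and $Js_0\ge2\|A\|$ by condition (b). For $s\ge s_0$,

$$\|\mathbf 1[K\le s]Y\|\le e\,\|e^{-K/s}Y\|\lesssim a^{1/2}s^{3/4}.$$

So the part of $Y$ with $K\le s_0$ is negligible. Call the rest $Y_>$. Since $K$ is bounded on three flips, dyadic summation gives $\|K^{-1/2}Y_>\|\lesssim a^{1/2}$ and $\|K^{-1}Y_>\|\lesssim a^{1/2}s_0^{-1/4}\le1$. Set

$$\Xi'=\sum_{0\le j<N/8}A^j(JK)^{-j-1}Y_> .$$

Each factor of $A$ enlarges the support by one site, so (S17) applies to $\Xi'$. The sum telescopes, and $Y_>+(A-JK)\Xi'$ has norm at most $2^{-N/8}\|Y\|$. Moreover $\|\Xi'\|\lesssim1/J\lesssim a^4$ and $J\|K^{1/2}\Xi'\|\lesssim a^{1/2}$. By (S17),

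$$\|2^{\mathcal N}W\Xi'\|\lesssim\theta a^{1/2}+a^{-1}a^4\lesssim a^2. \qquad∎$$

#### E. Corrections from electronic motion and spin saturation

Let $\psi$ be admissible and $\Xi_0=v\,\Omega$. Two parts of $W\Xi_0$ are too large for Lemma 4. We cancel them against $-JK$ by adding

$$
\Xi_1=(JK)^{-1}W_1(v_s\Omega),\qquad\Xi_2=(JK)^{-1}W_3\Xi_0 .
$$

The first correction describes the lag of the spins behind the electrons:

$$
\Xi_1(x)=-\frac{t_F\theta}J\sum_{i,e}\,[v_s(x')-v_s(x)]\;b^\dagger(w_{x_i,e})\,\Omega .
$$

Its prefactor is $\lesssim a^{7/2}$. We have $\|w\|_2\lesssim N^{3/2}$ and $-\Delta_xw_{x,e}=\gamma_{x,e}$. The discrete Leibniz rule, (S2) and (S10) then give

$$
\begin{aligned}
\|\Xi_1\|&\lesssim a^{7/2}N^{3/2}a\lesssim a^{12/5},\\
\|T\Xi_1\|&\lesssim a^{3/2}\big(N^{3/2}a^{8/3}+N^{1/2}a^2\log N+a\big)\lesssim a^{31/15},\\
J\theta\|K^{1/2}\Xi_1\|&\lesssim t_F\theta^2N^{1/2}a\lesssim a^{13/10},\\
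\|W_5\Xi_1\|&\lesssim t_F\theta^2\|w\|_\infty\,a\lesssim a^2 .
\end{aligned}\tag{S19}
$$

In particular $\|\nabla\Xi_1\|\lesssim a\|T^{1/2}\Xi_1\|\lesssim a^3$.

The second correction accounts for the finite length of the spins:

$$
\Xi_2(x)=-v(x)\sum_{\langle yz\rangle}(\varphi_y-\varphi_z)^2\int_0^\infty e^{-\tau'K}\,b_y^\dagger b_z^\dagger\Omega\;d\tau' .
$$

By (S12), $(W_5\Xi_2)(x)$ is a one-flip vector of 1-norm $\lesssim J\theta^3|v(x)|$. With (S7) and (S11) we obtain

$$
\|e^{-\tau K}\Xi_2\|\lesssim\theta^2\langle\tau\rangle^{-1/2},\qquad\|e^{-\tau K}W_5\Xi_2\|\lesssim J\theta^3\langle\tau\rangle^{-3/4}. \tag{S20}
$$

Also $\|K^{1/2}\Xi_2\|\lesssim\theta^2$, since $K$ is bounded on two flips.

Now expand $(A-JK+W)(\Xi_0+\Xi_1+\Xi_2)-v[H\psi]\,\Omega$. The operators $K$, $W_4$ and $W_5$ annihilate $\Xi_0$. After the two cancellations above, the following terms remain. For a fast term the entry bounds its norm after applying $e^{-\tau K}$. For a negligible term it bounds its norm after applying $2^{\mathcal N}$.

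| Term | Bound | From | Type |
|---|---|---|---|
| $A\Xi_0-v[H\psi]\Omega$ | $a^2$ | (S16) | negligible |
| $W_1(v_r\Omega)$ | $a^{3/2}\langle\tau\rangle^{-1/4}$ | (S2), (S9) | fast |
| $\delta S^2$ part of $W_2\Xi_0$ | $a\langle\tau\rangle^{-1/2}$ | (S9), (S12) | fast |
| rest of $W_2\Xi_0$ | $t_F\theta^3\lesssim a^{5/2}$ | (S14) | negligible |
| $W_6\Xi_0$ | $J\theta^3\langle\tau\rangle^{-3/4}$ | (S7), (S13) | fast |
| $A\Xi_1$ | $a^{31/15}$ | (S16), (S19) | negligible |
| $(W_1+W_2+W_5)\Xi_1$ | $a^2$ | (S17), (S19) | negligible |
| $(W_3+W_4+W_6)\Xi_1$ | $a^{13/10}\langle\tau\rangle^{-3/4}$ | (S17), (S19) | fast |
| $A\Xi_2$ | $a\langle\tau\rangle^{-1/2}$ | (S16), (S20) | fast |
| $(W_1+W_2+W_3+W_6)\Xi_2$ | $t_F\theta^3+J\theta^4\lesssim a^2$ | (S17), (S20) | negligible |
| $(W_4+W_5)\Xi_2$ | $J\theta^3\langle\tau\rangle^{-3/4}$ | (S17), (S20) | fast |

Here we used $J\theta^3\lesssim a^{1/2}$. Apply Lemma 4 to the sum of the fast terms, and set $\Xi[\psi]=\Xi_0+\Xi_1+\Xi_2+\Xi'$. This vector is linear in $\psi$. For every admissible $\psi$, both

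$$
\Xi[\psi]-v[\psi]\,\Omega\qquad\text{and}\qquad(A-JK+W)\,\Xi[\psi]-v[H\psi]\,\Omega \tag{S21}
$$

are negligible.

### 3. Molecular energies and dynamics

*Proof of the Theorem.* Define $\Psi[\psi]=e^S\,\Xi[\psi]$. Equations (S1), (S13), (S14) and (S21) give

$$
\|\Psi[\psi]-\psi_a\otimes\Omega\|\lesssim a^{4/5}. \tag{S22}
$$

By hypothesis, both $\psi(t)$ and $H\psi(t)$ are admissible. Apply the second statement in (S21) to $\psi(t)$ and the first to $H\psi(t)$. With (S14) and (S15), this yields

$$
\big\|(H_{\rm sim}-E_0)\,\Psi[\psi(t)]-\Psi[H\psi(t)]\big\|\lesssim a^2. \tag{S23}
$$

If $H\psi=E\psi$, linearity gives $\Psi[H\psi]=E\,\Psi[\psi]$. Normalizing $\Psi[\psi]$ then proves Eq. (4).

At fixed $a$, the linear map $\Psi[\cdot]$ is bounded in the graph norm of $H$. Hence $i\partial_t\Psi[\psi(t)]=\Psi[H\psi(t)]$. Duhamel's formula and (S23) give

$$\big\|e^{-i(H_{\rm sim}-E_0)t}\,\Psi[\psi]-\Psi[\psi(t)]\big\|\lesssim a^2t .$$

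Using (S22) at times $0$ and $t$ proves Eq. (3). ∎
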